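\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\PM}{R^{PM}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ramsey numbers of path-matchings from a single edge cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PM(p_1,\dots,p_r)$, where $p_1\ge\dots\ge p_r\ge2$, be the least $n$ for which every $r$-edge-coloring of $K_n$ has, for some $i$, disjoint nontrivial paths of color $i$ covering at least $p_i$ vertices. DeBiasio, Gy\'arf\'as and S\'ark\"ozy proved that
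\[
\PM(p_1,\dots,p_r)=p_1-(r-1)+\sum_{i=2}^r\ceiling{\frac{p_i}{3}}
\]
when $p_1$ is large enough in terms of $r$ and the residues of the $p_i$ modulo $3$. We give a short, self-contained proof, in which their estimate for covering designs and the case analysis that follows it are replaced by counting the edges of one cut. The count also gives the exact range of the formula: it holds if and only if at most $p_1-2$ of the numbers $p_2,\dots,p_r$ are divisible by $3$.
\end{abstract}

\section{Introduction}

The multicolor Ramsey numbers of matchings were found by Cockayne and Lorimer \cite{CL}. For $p_1\ge\dots\ge p_r\ge2$, they showed that $p_1-(r-1)+\sum_{i=2}^r\ceiling{p_i/2}$ vertices are necessary and sufficient to force, for some $i$, a matching of color $i$ on at least $p_i$ vertices. This note concerns the version of their theorem in which edges are replaced by paths.

A \emph{path-matching} is a graph whose components are paths with at least one edge, and its \emph{order} is its number of vertices. Throughout, $r\ge2$ and $p_1\ge\dots\ge p_r\ge2$ are integers. Call an edge-coloring of $K_n$ with colors $1,\dots,r$ \emph{good} if, for each $i$, all path-matchings of color $i$ have order less than $p_i$. Then $\PM(p_1,\dots,p_r)$ is the least $n$ such that $K_n$ has no good coloring. We write $\PM_r(p)$ when all $p_i$ equal $p$, and we put
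\[
N=p_1-(r-1)+\sum_{i=2}^r\ceiling{\frac{p_i}{3}}.
\]

For two colors the Ramsey number is $N$, by work of Burr and Roberts \cite{BR} when $p_1=p_2$ and of Faudree and Schelp \cite{FS} in general. For more colors, the main theorem of DeBiasio, Gy\'arf\'as and S\'ark\"ozy \cite{DGS} reads as follows.

\begin{theorem}[\cite{DGS}]\label{exact}
If $r\ge3$, $p_1\ge4$ and $p_1\ge 2r-3-\sum_{i=2}^r3\left(\ceiling{\frac{p_i}{3}}-\frac{p_i}{3}\right)$, then
\[\PM(p_1,\dots,p_r)=N.\]
\end{theorem}

They showed that the formula can fail for small $p_1$, and they gave a bound valid for all parameters.

\begin{theorem}[\cite{DGS}]\label{general}
$\PM(p_1,\dots,p_r)\le\ceiling{p_1-\frac r3+\sum_{i=2}^r\frac{p_i}{3}}$.
\end{theorem}

Recently Hu and Wang \cite{HW} proved that $\PM_r(p)=N$ for all $r$ when $p\equiv2\pmod3$, and they determined $\PM_r(3m)$ for $m\ge2$ and $r\ge2m(4m-1)$. Their proof of the first result uses Theorem \ref{exact}. We know of no proof of Theorem \ref{exact} other than the original one.

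We prove the following statement, which contains both theorems above, the two-color formula, and the first result of Hu and Wang.

\begin{theorem}\label{main}
Let $s$ be the number of indices $i\in\{2,\dots,r\}$ such that $3$ divides $p_i$.
\begin{enumerate}
\item[(i)] If $s\le p_1-2$, then $\PM(p_1,\dots,p_r)=N$.
\item[(ii)] If $s\ge p_1-1$, then $N+1\le\PM(p_1,\dots,p_r)\le N+\frac{s-p_1+3}{2}$.
\end{enumerate}
\end{theorem}

The proof in \cite{DGS} has three stages. First, a deficiency formula derived from a theorem of Las Vergnas \cite{LV} is used to delete a set of vertices for each color, after which every color touches few vertices. This expresses $\PM$ as a maximum of Ramsey numbers of $1$-cores, or equivalently of covering designs. Second, those numbers are bounded by a maximum of three terms, using the structure of colorings in which each vertex sees two colors. Third, the three terms are optimized separately and compared.

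We keep the deletion step, which is credited in \cite{DGS} to Petrov's proof of the Cockayne--Lorimer theorem; see also \cite{XYZ}. The new point is that one count replaces everything after it. Take the color that is allowed to touch the most remaining vertices, and consider the edges leaving those vertices. Each other color is bipartite on this cut, so if it touches $x$ vertices, it supplies at most $x^2/4$ of the edges. Essentially because $1/4<1/3$, this is too few.

\section{A deficiency lemma and a bipartite bound}

\subsection{Deleting centers}

The first lemma is one direction of the known deficiency formula for path-matchings (see \cite{LV} and \cite[Section 3.1]{DGS}). We include a proof, by the standard alternating path method, so that nothing needs to be quoted.

\begin{lemma}\label{delete}
If a graph $G$ has no path-matching of order greater than $m$, then there is a set $X\subseteq V(G)$ such that $G-X$ has at most $m-3|X|$ non-isolated vertices.
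\end{lemma}

\begin{proof}
Let $M$ be a path-matching of maximum order, possibly empty. By splitting long paths, we may assume that its components have two or three vertices. Call the vertices of degree two in $M$ \emph{centers}. Start with $X=\emptyset$ and $S=V(G)\setminus V(M)$. As long as some center $x\notin X$ has a neighbor $w\in S$, add $x$ to $X$ and add the two ends of its path to $S$.

At all times, each $v\in S$ is missed by some path-matching $M_v$ that has the same order and the same vertices of degree two as $M$, and that retains every component of $M$ disjoint from $X$. Indeed, at the start we can take $M_v=M$. If $v$ is added in a step involving $x$ and $w$, then we obtain $M_v$ from $M_w$ by replacing the edge $xv$ with $xw$.

Suppose the process has stopped, and let $vy$ be an edge of $G$ with $v\in S$. Then $y$ is a center, since otherwise $M_v+vy$ is a path-matching of larger order. As the process has stopped, $y\in X$. So all vertices of $S$ are isolated in $G-X$, and the other vertices of $G-X$ number $|V(M)|-3|X|\le m-3|X|$.
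\end{proof}

\subsection{Edges of one color in a cut}

For an integer $x\ge0$, let $\eps(x)=1$ if $x\equiv2\pmod3$, and let $\eps(x)=0$ otherwise.

\begin{lemma}\label{bip}
A bipartite graph with at most $x$ non-isolated vertices has at most $x\floor{x/3}+\eps(x)$ edges.
\end{lemma}

\begin{proof}
It has at most $\floor{x^2/4}$ edges. We have $x/4\le\floor{x/3}$ unless $x=1,2,5$, and for these values both $\floor{x^2/4}$ and the claimed bound equal $0,1,6$ respectively.
\end{proof}

\section{Good colorings}

Put $m_i=p_i-1$, the largest order permitted in color $i$. In this notation,
\[
N=m_1+1+\sum_{i=2}^r\floor{\frac{m_i}{3}}\qquad\text{and}\qquad s=\sum_{i=2}^r\eps(m_i).
\]

\subsection{Constructions and the cut count}

The first coloring below is the extremal coloring of \cite{DGS}. The second is of the type used in \cite[Section 4]{DGS} and \cite[Remark 2.6]{HW}.

\begin{example}\label{lower}
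There is a good coloring of $K_{N-1}$. If $s\ge m_1$, there is a good coloring of $K_N$.
\end{example}

\begin{proof}
Start with $K_{m_1}$ in color $1$. For $i=2,\dots,r$ in turn, add a set $Z_i$ of $\floor{m_i/3}$ vertices and give all new edges color $i$. Color $1$ touches at most $m_1$ vertices. For $i\ge2$, every edge of color $i$ meets $Z_i$, so a path-matching of color $i$ has order at most $3|Z_i|\le m_i$.

If $s\ge m_1$, then before adding the sets $Z_i$, join one extra vertex to $K_{m_1}$, using $m_1$ distinct colors $i\ge2$ with $\eps(m_i)=1$. In each such color just one edge avoids $Z_i$, so a path-matching has order at most $3|Z_i|+2=m_i$.
\end{proof}

All of our upper bounds come from the following converse.

\begin{proposition}\label{cut}
If $t\ge0$ and $K_{N+t}$ has a good coloring, then $s\ge m_1+2t$.
\end{proposition}

\begin{proof}
For each $i$, apply Lemma \ref{delete} to the graph of color $i$ with $m=m_i$. Let $X_i$ be the resulting set and put $k_i=m_i-3|X_i|\ge0$. Let $Y$ be the set of vertices lying in no $X_i$. The edges of color $i$ inside $Y$ touch at most $k_i$ vertices. Write $g(x)=x-\floor{x/3}$, a nondecreasing function on the integers. Since $|X_i|=\floor{m_i/3}-\floor{k_i/3}$, we have
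\[
|Y|\ge N+t-\sum_{i=1}^r|X_i|=g(m_1)+1+t+\sum_{i=1}^r\floor{\frac{k_i}{3}}.
\]
Let $k=k_j$ be the largest of the $k_i$. Then $k\le m_1$, and $k\ge2$ because $|Y|\ge2$. Setting $d=g(m_1)-g(k)\ge0$, we get
\begin{equation}\label{size}
|Y|-k\ge d+1+t+\sum_{i\ne j}\floor{\frac{k_i}{3}}.
\end{equation}

In particular $|Y|>k$, so we may choose a $k$-element set $A\subset Y$ containing all edges of color $j$ inside $Y$. No edge between $A$ and $Y\setminus A$ has color $j$. Applying Lemma \ref{bip} to each other color on this cut, and using $k_i\le k$, gives
\begin{equation}\label{count}
k(|Y|-k)\le k\sum_{i\ne j}\floor{\frac{k_i}{3}}+\sum_{i\ne j}\eps(k_i).
\end{equation}
As $k_i\equiv m_i\pmod3$, the last sum equals $s+\eps(m_1)-\eps(k)$. Thus \eqref{size} and \eqref{count} yield
\[
s+\eps(m_1)-\eps(k)\ge k(d+1+t)\ge k+2d+2t.
\]
Finally, $2g(x)-x-\eps(x)=\ceiling{x/3}$ is nondecreasing, so $2d\ge m_1-k+\eps(m_1)-\eps(k)$. Hence $s\ge m_1+2t$.
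\end{proof}

\subsection{Proofs of the theorems}

Write $R=\PM(p_1,\dots,p_r)$.

\begin{proof}[Proof of Theorem \ref{main}]
Example \ref{lower} gives both lower bounds. If $R>N$, then Proposition \ref{cut} with $t=R-N-1$ gives $s\ge p_1-1+2(R-N-1)$. This is impossible in (i), and it is the upper bound in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
In the sum in the hypothesis, $s$ terms are zero and the other $r-1-s$ are at most $2$. So $p_1\ge2s-1$. Since $p_1\ge4$, we have $s\le(p_1+1)/2<p_1-1$, and Theorem \ref{main}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In Theorem \ref{main}(ii) we have $s\ge1$ and therefore $p_1\ge3$. So $R\le N+s/2$ in both parts of that theorem. Consequently
\[
p_1-\frac r3+\sum_{i=2}^r\frac{p_i}{3}=p_1-\frac13+\sum_{i=2}^r\frac{m_i}{3}\ge N+\frac{2s}{3}-\frac13>R-1.\qedhere
\]
\end{proof}

\subsection{Equal parameters and few colors}

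The separate results of \cite{DGS} for at most four colors and for $\PM_r(4)$ and $\PM_r(5)$ can now be read off, as can the case $p\equiv2\pmod3$ settled in \cite{HW}.

\begin{corollary}\label{small}
~
\begin{enumerate}
\item[(i)] $\PM_r(p)=p+(r-1)(\ceiling{p/3}-1)$ if and only if $3\nmid p$ or $r\le p-1$.
\item[(ii)] If $r\le4$, then $\PM(p_1,\dots,p_r)=N$, except for $(3,3,3)$, $(3,3,3,2)$, $(3,3,3,3)$ and $(4,3,3,3)$, where the value is $N+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $s=r-1$ if $3\mid p$, and $s=0$ otherwise. In (ii), $s\le3$, so $s\ge p_1-1$ holds only when $p_1=3$ and $s\in\{2,3\}$, or when $p_1=4$ and $s=3$. These are the four listed cases. In each of them $s\le p_1$, so Theorem \ref{main}(ii) gives the value $N+1$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} determines $\PM(p_1,\dots,p_r)$ whenever $s\le p_1$. It also answers a question from \cite[Section 4]{DGS}, namely whether the Ramsey number of $1$-cores (graphs without isolated vertices) is at most $N$ when no $p_i$ is divisible by $3$. It is, because every path-matching is a $1$-core.

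The upper bound in Theorem \ref{main}(ii) is not tight for large $s$. For example, it is linear in $r$ for $\PM_r(3)$, whose true order is $\sqrt r$ \cite{DGS}. The following remains open.

\begin{problem}
Determine $\PM(p_1,\dots,p_r)$ when $s>p_1$. In particular, determine $\PM_r(3m)$ throughout the range $3m+2\le r<2m(4m-1)$ between Theorem \ref{main} and the result of \cite{HW}.
\end{problem}

\end{document}
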